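\documentclass[10pt]{article}
\usepackage[letterpaper,margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\AS}{\textnormal{\textsc{AsymmetricSlots}}}
\newcommand{\SK}{\textnormal{\textsc{SkylineSlots}}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\title{A Short Proof of the 2.37332 Bound for\\ Online Square Packing with Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Squares arrive online and must be lowered into a strip of width one until they rest on the floor or on an earlier square. Rasmussen [arXiv:2609.10101] showed that the algorithm \AS{} packs them within height $2.37332\,\OPT+O(1)$. That proof decomposes the history of every slot into nested open and completed phases. We prove the same theorem, with the same multiplicative and additive constants, without decomposing the history at all. We maintain one inequality for every partition of the strip into slots. To verify it after an insertion, we merge, keep, or split the part of the partition that the square hits. The argument also recovers the known upper bound for rectangles of bounded aspect ratio. A small refinement shows that routing by the physical skyline lowers the bound for squares to $(25+\sqrt{145})/16<2.3151$.
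\end{abstract}

\section{Introduction}

In online square packing with gravity, each square has to be placed in a vertical strip before the next one is seen. As in Tetris, it comes from above, cannot pass through other squares, cannot move upwards, and has to end on something that supports it. The goal is to keep the packing low.

Fekete, Kamphans, and Schweer~\cite{FKS} obtained the asymptotic competitive ratio $34/13\approx2.6154$ by repeatedly halving the strip into slots. Rasmussen's algorithm $\AS_p$~\cite{Ras} cuts each slot in the proportion $p:(1-p)$ instead. The main result of~\cite{Ras} (Theorem~3 and Corollary~4 there) states that, if $p\in(1/2,1)$ and $16p^3-8p^2+p-1\ge0$, then every input $\sigma$ of total area $A(\sigma)$ satisfies
\[
\AS_p(\sigma)\le\frac{A(\sigma)}{1-p}+\frac1{8p}.
\]
The best admissible $p$ gives the ratio $2.3733185\ldots$. We give a shorter proof of this statement, for the same algorithm and the whole range of $p$.

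\paragraph{Our approach.}
The proof in~\cite{Ras}, which is the only earlier one we know, keeps an area account for every phase of every slot. It establishes one bound for open phases and another for completed phases by simultaneous strong induction. The inductive step goes back to the last square that raised the slot, cuts the histories of both children into phases, and adds up their bounds.

We use only the current height profile and the total area received so far. Given any partition of the strip into slots, add up width times height over its members, and subtract a penalty $w^2/(8p)$ for each member of width $w$. We show that the result never exceeds $A/(1-p)$. For the partition with a single member, this is the theorem. Asserting it for all partitions makes an ordinary induction work, because a partition after an insertion can be compared with a \emph{different} partition just before it. Each of the three routing rules tells us which one to take. Phases, baselines, per-slot accounts, and the second induction hypothesis are not needed.

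Since the argument never requires a slot to be flat, it also applies when the algorithm uses actual heights in place of virtual ones. This yields the ratio $2.3151$, which to our knowledge is new.

\paragraph{Related work.}
Azar and Epstein~\cite{AE} studied the Tetris constraint without gravity and gave a $4$-competitive algorithm for rotatable rectangles, and hence for squares. With gravity, Fekete et al.~\cite{FKS} proved the bound $3.5$ for \textsc{BottomLeft} in addition to their bound for dyadic slots.

The algorithm in Section~\ref{sec:algorithm} and its feasibility argument are from~\cite{Ras}. So are the quantity $w^2/(8p)$, which serves there as the credit of an open phase, and the elementary inequalities that finish our three cases. Our contribution is the invariant over partitions, which replaces the phase analysis. The observation that both children are at least as high as the chosen one is the usual step in Graham's analysis of list scheduling~\cite{Gra}. The invariant can be read as an instance of the potential method~\cite{Tar}, with the supremum over all partitions as the potential.

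\paragraph{Organization.}
Sections~\ref{sec:prelim} and~\ref{sec:algorithm} recall the model and the algorithm. Section~\ref{sec:analysis} proves the theorem. Section~\ref{sec:extensions}, on which that proof does not depend, treats skyline routing and rectangles.

\section{Preliminaries}\label{sec:prelim}

An input $\sigma$ is a finite sequence of axis-parallel squares with sides $a_1,\ldots,a_n\in(0,1]$. They are placed one at a time, permanently, in $[0,1]\times[0,\infty)$. The \emph{Tetris constraint} asks that each square be translated into place from above the packing without overlapping the interior of an earlier square. The \emph{gravity constraint} asks that it never move upwards, and that its bottom side finally share a segment of positive length with the floor or with the top of an earlier square.

We write $\mathcal A(\sigma)$ for the height reached by an algorithm $\mathcal A$ and $\OPT(\sigma)$ for the least height of an offline packing. The total area $A(\sigma)=\sum_i a_i^2$ is at most $\OPT(\sigma)$. A bound $\mathcal A(\sigma)\le\rho\OPT(\sigma)+O(1)$ for all $\sigma$ means that $\mathcal A$ has \emph{asymptotic competitive ratio} at most $\rho$.

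All horizontal intervals below are half-open, of the form $[x,x')$. Two of them therefore meet exactly when they overlap in positive length.

\section{The \AS{} Algorithm}\label{sec:algorithm}

Let $1/2<p<1$ and $q=1-p$.

\paragraph{Slot hierarchy.}
We identify a slot with its horizontal interval and write $|U|$ for the width of a slot $U$. The root is $[0,1)$. Each slot $U$ is cut into a \emph{wide child} of width $p|U|$ on the left and a \emph{narrow child} of width $q|U|$ on the right. Any two slots are nested or disjoint.

\paragraph{Virtual height profile.}
The algorithm stores a step function $h$ on $[0,1)$, which starts at zero. The \emph{height} of a slot $U$ is $\tau(U)=\max_U h$.

\paragraph{Routing rule.}
A square of side $a$ walks down from the root. At a slot of width $w$ it is
\begin{itemize}
\item \emph{direct} if $a>pw$, in which case it stops;
\item \emph{forced} if $qw<a\le pw$, in which case it enters the wide child;
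\item \emph{flexible} if $a\le qw$, in which case it enters the lower child (the wide one on a tie).
\end{itemize}
The square fits every slot it enters, and widths decrease geometrically. So it stops at a \emph{target} $T$ with $p|T|<a\le|T|$. It is dropped vertically along the left boundary of $T$. Then $h$ is set to $b+a$ on all of $T$, where $b$ is the old value of $\tau(T)$.

\paragraph{Physical feasibility.}
The \emph{skyline} $g(x)$ is the highest top of a placed square whose horizontal interval contains $x$, or $0$ if there is none.

\begin{lemma}\label{lem:physical}
Every insertion obeys both constraints, and $g\le h$ at all times.
\end{lemma}

\begin{proof}
A square dropped vertically over an interval $J$ falls freely until its bottom is at $y=\max_J g$. There it has contact of positive length with the floor or an earlier square, and $g$ becomes $y+a$ on $J$. Here $J\subseteq T$, so if $g\le h$ before the insertion, then $y\le b$, and $g\le h$ afterwards.
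\end{proof}

\section{Analysis for Squares}\label{sec:analysis}

Put $\delta=1/(8p)$. Clearing denominators shows that the condition $16p^3-8p^2+p-1\ge0$ is the same as
\begin{equation}\label{eq:condition}
\frac1p+\frac1{8p^3}\le\frac1q.
\end{equation}

\subsection{The partition invariant}

A \emph{partition} is a finite set $\cP$ of disjoint slots whose union is $[0,1)$. Its \emph{value} under the current profile is
\[
V(\cP)=\sum_{U\in\cP}\bigl(|U|\,\tau(U)-\delta|U|^2\bigr).
\]

\begin{lemma}\label{lem:partition}
Assume~\eqref{eq:condition}. After squares of total area $A$ have been inserted, every partition has value at most $A/q$.
\end{lemma}

\begin{proof}
Initially all values are negative. Consider the insertion of a square of side $a$ with target $T$. Let $\tau,V$ refer to the moment before it and $\tau',V'$ to the moment after it, and put $b=\tau(T)$. Then $\tau'(U)=\max\{\tau(U),b+a\}$ if $U$ meets $T$, and $\tau'(U)=\tau(U)$ otherwise. By induction, it suffices to find for each partition $\cP$ a partition $\cR$ with
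\[
V'(\cP)-V(\cR)\le a^2/q.
\]

If no member of $\cP$ changes height, take $\cR=\cP$. Otherwise let $K$ be the union of the members that meet $T$, and put $w=|K|$. As slots are nested or disjoint, either $K=T$, or $K$ is a single member of $\cP$ that strictly contains $T$. In both cases $K$ is a slot visited by the square, and the members making up $K$ have risen to height $b+a$. We let $\cR$ agree with $\cP$ outside $K$, so that those terms cancel. Inside $K$ we follow the rule that the square obeyed at $K$.

\smallskip\noindent
\emph{Direct: merge.} Here $K=T$ and $w<a/p$. The members inside $K$ contribute at most $w(b+a)$ to $V'(\cP)$. Replace them by $K$, which contributes $wb-\delta w^2$ to $V(\cR)$. By~\eqref{eq:condition},
\[
V'(\cP)-V(\cR)\le wa+\delta w^2\le\Bigl(\frac1p+\frac1{8p^3}\Bigr)a^2\le\frac{a^2}q.
\]

\noindent
\emph{Forced: keep.} Here $K\in\cP$ and $w<a/q$. Take $\cR=\cP$. Since $\tau(K)\ge b$,
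\[
V'(\cP)-V(\cR)\le wa\le\frac{a^2}q.
\]

\noindent
\emph{Flexible: split.} Again $K\in\cP$. Replace it by its two children. The child that contains $T$ had height at least $b$. The square chose the lower child, so both had height at least $b$. Since $1-p^2-q^2=2pq$,
\[
V'(\cP)-V(\cR)\le wa-2pq\,\delta w^2=wa-\frac{qw^2}4\le\frac{a^2}q,
\]
where the last inequality is $(a-qw/2)^2\ge0$.
\end{proof}

\subsection{Global bound and choice of the split}

\begin{theorem}[Rasmussen~\cite{Ras}]\label{thm:main}
If $p\in(1/2,1)$ and $16p^3-8p^2+p-1\ge0$, then for every input $\sigma$,
\[
\AS_p(\sigma)\le\frac{A(\sigma)}q+\frac1{8p}\le\frac{\OPT(\sigma)}q+\frac1{8p}.
\]
\end{theorem}

\begin{proof}
The partition consisting of the root alone has value $\max h-\delta$. Lemmas~\ref{lem:physical} and~\ref{lem:partition} give $\max g\le\max h\le A(\sigma)/q+\delta$.
\end{proof}

\begin{corollary}[Rasmussen~\cite{Ras}]
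The polynomial $16p^3-8p^2+p-1$ has exactly one root $p^\star$ in $(1/2,1)$, and
\[
\AS_{p^\star}(\sigma)\le\frac{\OPT(\sigma)}{1-p^\star}+\frac1{8p^\star}\le2.37332\,\OPT(\sigma)+0.21603.
\]
\end{corollary}

\begin{proof}
As $p$ runs from $1/2$ to $1$, the left side of~\eqref{eq:condition} decreases from $3$ and the right side increases from $2$ to infinity, so they agree exactly once. The polynomial changes sign between $0.578649$ and $0.5786492$, which gives the numerical bounds.
\end{proof}

The rational choice $p=11/19$ of~\cite{Ras} exceeds $p^\star$, so Theorem~\ref{thm:main} also gives its bound $\frac{19}8\OPT(\sigma)+\frac{19}{88}$.

\section{Skyline Routing and Rectangles}\label{sec:extensions}

\paragraph{Routing by the skyline.}
Let $\SK_p$ be the algorithm of Section~\ref{sec:algorithm} with the virtual profile discarded and with $\tau(U)=\max_U g$. Its insertions are vertical drops, so they are feasible. A square now raises only the slots that it actually meets, and this makes merging cheaper.

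\begin{theorem}\label{thm:skyline}
If $p\in(1/2,1)$ and $15p^2-5p-2\ge0$, then $\SK_p(\sigma)\le A(\sigma)/q+1/(8p)$ for every input $\sigma$. In particular, $p=(5+\sqrt{145})/30$ gives asymptotic competitive ratio at most
\[
\frac{25+\sqrt{145}}{16}<2.3151.
\]
\end{theorem}

\begin{proof}
We follow the proof of Lemma~\ref{lem:partition} with the new $\tau$, and with $b$, $K$, $w$ and $\cR$ defined as before. Let $J\subseteq T$ be the horizontal interval of the new square and $t\le b+a$ the height of its top. Now $\tau'(U)=\max\{\tau(U),t\}$ if $U$ meets $J$, and $\tau'(U)=\tau(U)$ otherwise. In the forced and flexible cases $K$ rises to $t\le b+a$. Those two estimates did not use~\eqref{eq:condition}, so they still hold.

In the direct case, the members of $\cP$ that meet $J$ cover an initial segment of $T$ of some length $r\in[a,w]$. They have new height at most $b+a$, and the rightmost of them has width at least $r-a$. The other members inside $T$ have height at most $b$. Hence the members inside $T$ contribute at most
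\[
wb+ra-\delta(r-a)^2
\]
to $V'(\cP)$. This expression increases with $r$ on $[a,w]$, because $w-a<a$ and $2\delta<1$. Taking $r=w$ and then using $w<a/p$, we get
\[
V'(\cP)-V(\cR)\le wa-\delta(w-a)^2+\delta w^2=(1+2\delta)wa-\delta a^2\le\frac{7p+2}{8p^2}\,a^2.
\]
The hypothesis on $p$ says exactly that $(7p+2)/(8p^2)\le1/q$. So every partition has value at most $A(\sigma)/q$, and the root partition gives the claim.
\end{proof}

For a rational split, $p=4/7$ gives the bound $\frac73\OPT(\sigma)+\frac7{32}$.

\paragraph{Rectangles of bounded aspect ratio.}
Now let each item be a nonrotatable rectangle of width $u\le1$ and height $v$, with $u/\kappa\le v\le\kappa u$ for a fixed $\kappa\ge1$. As in~\cite{Ras}, $\AS_p$ routes it by its width and sets $h$ to $b+v$ on its target. We keep the notation $A(\sigma)$ for the total area.

\begin{theorem}[Rasmussen~{\cite[Theorem~7]{Ras}}]
If $\varrho\ge1/q$ and $\kappa^2\le8\varrho p^2q(\varrho p-1)$, then every such input satisfies
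\[
\AS_p(\sigma)\le\varrho A(\sigma)+\frac{\kappa}{8\varrho pq}.
\]
\end{theorem}

\begin{proof}
Define $V$ with $\delta=\kappa/(8\varrho pq)$. Merging, keeping and splitting bound $V'(\cP)-V(\cR)$ by, respectively,
\[
wv+\delta w^2\le\Bigl(\frac1p+\frac{\kappa\delta}{p^2}\Bigr)uv,
\qquad
wv\le\frac{uv}q,
\qquad
wv-2pq\,\delta w^2\le\frac{v^2}{8pq\delta}\le\frac{\kappa\,uv}{8pq\delta}.
\]
The first two are at most $\varrho uv$ by the hypotheses, and the third by the choice of $\delta$. Thus every partition has value at most $\varrho A(\sigma)$. The proof of Lemma~\ref{lem:physical} still gives $g\le h$, and the root partition finishes the proof.
\end{proof}

\section*{Use of generative AI}
This note, including its proofs, was written by Claude, an AI system made by Anthropic. The proofs have not been checked in a proof assistant.

\begin{thebibliography}{9}

\bibitem{AE}
Y.~Azar and L.~Epstein.
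\newblock On two dimensional packing.
\newblock \emph{Journal of Algorithms}, 25(2):290--310, 1997.

\bibitem{FKS}
S.~P. Fekete, T.~Kamphans, and N.~Schweer.
\newblock Online square packing with gravity.
\newblock \emph{Algorithmica}, 68(4):1019--1044, 2014. Preprint: arXiv:1010.4502.

\bibitem{Gra}
R.~L. Graham.
\newblock Bounds for certain multiprocessing anomalies.
\newblock \emph{Bell System Technical Journal}, 45(9):1563--1581, 1966.

\bibitem{Ras}
N.~L. Rasmussen.
\newblock A 2.37332-competitive algorithm for online square packing with gravity.
\newblock arXiv:2609.10101, September 2026.

\bibitem{Tar}
R.~E. Tarjan.
\newblock Amortized computational complexity.
\newblock \emph{SIAM Journal on Algebraic and Discrete Methods}, 6(2):306--318, 1985.

\end{thebibliography}

\end{document}
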